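\documentclass[preprint,amsmath,amssymb,aps,pra]{revtex4-2}
\usepackage{hyperref}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\rp}{\rho_{\text{pair}}}
\newcommand{\rt}{\rho_{\text{tot}}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title{Sharp limits on the pair creation channel in expanding space-times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The curved space LSZ formula divides the particles created by an expanding universe among a pair channel and multi-pair channels. The share of the pair channel has been computed numerically for one family of 1+1 dimensional metrics. We determine how small it can be for a free, conformally coupled scalar in any spatially flat Robertson-Walker universe that expands monotonically by a factor $Q$. In 1+1 dimensions the least share is of exact order $(\ln Q)^{1/4}/Q$. It is $Q^{-1+o(1)}$ in 2+1 dimensions and $Q^{-1/2+o(1)}$ in 3+1 dimensions. The optimal bound on individual modes gives only order $1/Q$, so the improvement in the physical dimension is by a power. Explicit resonant expansions attain these rates. We also find the sudden limit of the 1+1 dimensional example in closed form.
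\end{abstract}

\maketitle

\section{Introduction}

Particle creation by an expanding universe has been studied since the work of Parker \cite{Parker}, and is now textbook material \cite{BD}. For a free field it is equivalent to a one-dimensional scattering problem, a correspondence that is also used to analyze condensates which simulate the expansion \cite{Schmidt}. In such systems the scale factor can be designed, which makes it natural to ask for statements that hold for every expansion history.

The in-in formalism gives the total density $\rt$ of created particles. In-out amplitudes, obtained from the reduction formula of Birrell and Taylor \cite{BT}, resolve it into channels. Huhtala, Vilja and Lo Gullo \cite{HVL} used that formula to define the density $\rp$ due to pair creation. They computed $\rp/\rt$ numerically for the 1+1 dimensional conformal factor $A+B\tanh r\eta$ of Ref.~\cite{Bernard}, and observed that it appears to tend, as $r\to\infty$, to a positive limit which decreases with $B$.

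For general histories, the basic result is due to Visser \cite{Visser} (see also \cite{BV}): in each mode, no monotonic expansion creates more particles than a sudden one. Murodov, Rayimbaev and Ahmedov \cite{Murodov} recently obtained a bound of this type for fermions. Ageeva and Stepanov \cite{AS} used trace identities to bound graviton production from below in bouncing universes.

If the scale factor grows by a factor $Q$, Visser's theorem implies $\rp/\rt\geq4Q/(1+Q)^2$ in every dimension. We know of no better general bound, and the theorem cannot be improved for a single mode. All modes, however, are driven by the same function of time, and they cannot be excited independently.

In this paper we use that constraint to find the optimal dependence on $Q$. In 1+1 dimensions it gains exactly a factor $(\ln Q)^{1/4}$, and in 3+1 dimensions it halves the exponent. The mechanism in the latter case is as follows. An expansion rate is nonnegative, so it can drive a resonance with more than half of the maximal efficiency only if it contains higher harmonics. These create hard pairs, which have a large phase space.

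The underlying property of nonnegative functions is classical, and goes back to Fej\'er and to Boas and Kac \cite{BK}. To apply it to the exact Bogoljubov coefficients we borrow Pr\"ufer variables and almost orthogonality \cite{KLS}, and an identity of the kind used in Kotani theory \cite{Kotani}, from the spectral theory of Schr\"odinger operators.

Sections \ref{sec:inin} and \ref{sec:lsz} review the in-in and in-out densities. Section \ref{sec:diff} states the result and proves the lower bounds. Section \ref{sec:cases} treats two families of metrics, the first of which supplies the upper bounds. Section \ref{sec:disc} discusses the consequences, and three estimates are proved in the appendices.

\section{\label{sec:inin}In-in particle density}

Let $ds^2=C(\eta)(d\eta^2-d\mathbf{x}^2)$, with $d=1,2$ or $3$ space dimensions. The rescaled modes of a conformally coupled scalar of mass $m>0$ obey
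\begin{align}
\chi''+\omega^2\chi=0,\qquad \omega^2=E+q(\eta),\qquad E=k^2,\qquad q=m^2C. \label{eq:mode}
\end{align}
By an expansion with factor $Q$ we mean a nondecreasing Lipschitz function $q$ which, in suitable units, has $q(-\infty)=1$ and $q(+\infty)=Q^2$. We define
\begin{align}
d\sigma_E=\frac{q'\,d\eta}{4(E+q)},\qquad
\Theta_E=\int d\sigma_E=\frac14\ln\frac{E+Q^2}{E+1},\qquad
\Phi_E(\eta)=2\int_0^\eta\omega\,d\eta',
\end{align}
and write $\sigma=\sigma_0$ and $\Theta=\Theta_0=\frac12\ln Q$. The density of $\sigma_E$ is denoted by $\sigma_E'$.

For a real solution put $\zeta=\sqrt\omega\,\chi+i\chi'/\sqrt\omega=|\zeta|e^{-i\varphi/2}$. Then $\zeta'=-i\omega\zeta+\sigma_E'\zeta^*$, that is,
\begin{align}
(\ln|\zeta|)'=\sigma_E'\cos\varphi,\qquad \varphi'=2\omega-2\sigma_E'\sin\varphi. \label{eq:prufer}
\end{align}
The limits of $\zeta e^{i\Phi_E/2}$ in the past and future are related by the Bogoljubov transformation. Write $|\alpha_k|=\cosh s_E$ and $|\beta_k|=\sinh s_E$. The largest amplification of $|\zeta|$ is $|\alpha_k|+|\beta_k|=e^{s_E}$, so
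\begin{align}
s_E=\max_\chi\int\cos\varphi\,d\sigma_E\leq\Theta_E. \label{eq:visser}
\end{align}
The inequality is Visser's bound \cite{Visser}. Omitting a constant factor common to all densities, the in-in density is
\begin{align}
\rt=\int_0^\infty\sinh^2s_E\;k^{d-1}dk .
\end{align}
It is finite because $\Theta_E=O(k^{-2})$ at large $k$.

\section{\label{sec:lsz}Creation channels from the LSZ reduction formula}

Without interactions, the reduction formula gives each vacuum decay amplitude, divided by $\langle0,\text{out}|0,\text{in}\rangle$, as a sum over pairings of products of pair amplitudes $V_k$ \cite{BT,HVL}. Here $|V_k|^2=R_E\equiv\tanh^2s_E$. In a box, the generating function for the number of pairs is \cite{Parker}
\begin{align}
\prod_{\{\mathbf k,-\mathbf k\}}\frac{1-R_E}{1-xR_E}
=\exp\bigg[\sum_{n\geq1}\frac{x^n-1}{n}\sum_{\{\mathbf k,-\mathbf k\}}R_E^n\bigg].
\end{align}
The pairs thus come in independent Poisson distributed clusters, as in other strong field problems \cite{GV}. Clusters of $n$ pairs contribute $\int R_E^nk^{d-1}dk$ to the density, and these terms add up to $\rt$. The first is the pair density of Ref.~\cite{HVL},
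\begin{align}
\rp=\int_0^\infty R_E\,k^{d-1}dk .
\end{align}

We also need the pair amplitude at intermediate times and complex energies. Replace $E$ by $z$, where $\Im z>0$ or $z\geq0$, and let $\omega=\omega_z$ be the principal root. Suppose that $q$ is constant outside a bounded interval. Let $f_\pm$ solve \eqref{eq:mode} and equal $e^{\pm i\omega\eta}$ near $\eta=\pm\infty$, and set
\begin{align}
v_\pm=\mp i\frac{f_\pm'}{f_\pm},\qquad b_\pm=\frac{\omega-v_\pm}{\omega+v_\pm}.
\end{align}
Since $(|f_\pm|^2\Re v_\pm)'=\mp|f_\pm|^2\Im z$, the functions $f_\pm$ have no zeros and $\Re v_\pm>0$. Hence $v_\pm$ and $b_\pm$ are holomorphic for $\Im z>0$ and continuous up to $z\geq0$. They satisfy
\begin{align}
v_\pm'=\pm i(\omega^2-v_\pm^2),\qquad b_\pm'=\mp2i\omega b_\pm+\sigma_z'(1-b_\pm^2), \label{eq:riccati}
\end{align}
with $b_\pm=0$ near $\pm\infty$.

As long as $|b_-|<1$, the quantity $\N=(1-|b_-|^2)^{-1}$ obeys
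\begin{align}
(\ln\N)'=-4(\N-1)\Im\omega+2\Re(\sigma_z'b_-)+4\N\,\Im\sigma_z'\,\Im b_- . \label{eq:N}
\end{align}
For real $z=E$ we have $|b_\pm|<1$, and $|b_-|^2=R_E$ at late times. Integrating \eqref{eq:N} then gives
\begin{align}
\Re\int b_-\,d\sigma_E=\ln\cosh s_E. \label{eq:lncosh}
\end{align}

\section{\label{sec:diff}The largest difference between the in-out and in-in densities}

\subsection{The least pair fraction}

Let $F_d(Q)$ be the infimum of $\rp/\rt$ over all expansions with factor $Q$ and $\rt>0$. We write $X\lesssim Y$, or $X=O(Y)$, for a bound whose constant is independent of $Q$ and of the history. We write $X\asymp Y$ when both $X\lesssim Y$ and $Y\lesssim X$.

We will prove that, for all $Q\geq2$ and $\epsilon>0$,
\begin{gather}
F_1(Q)\asymp\frac{(\ln Q)^{1/4}}{Q}, \label{eq:F1}\\
\frac1Q\lesssim F_2(Q)\lesssim\frac{(\ln Q)^{11/2}}{Q}, \label{eq:F2}\\
\frac{c_\epsilon}{Q^{1/2+\epsilon}}\leq F_3(Q)\lesssim\frac{(\ln Q)^{1/2}}{Q^{1/2}}, \label{eq:F3}
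\end{gather}
where $c_\epsilon>0$ depends only on $\epsilon$.

Since $\sinh^2s_E=R_E\cosh^2s_E$, Eq.~\eqref{eq:visser} gives $4Q/(1+Q)^2\leq F_d\leq1$. This is the lower bound in \eqref{eq:F2}, and it allows us to assume from now on that $\Theta$ is large.

We may also assume that $q$ is constant outside a bounded interval. Freezing the tails of $q$ changes $s_E$ by at most the $\sigma$-measure removed, and the densities converge by \eqref{eq:visser} and dominated convergence. They also converge under mollification, so $F_d$ is unchanged if only smooth metrics are admitted.

\subsection{Lower bound in 1+1 dimensions}

We show that modes with nearly maximal $s_E$ are rare among the excited modes. The argument adapts the usual proof of Kolmogorov's weak type inequality \cite{Garnett}. The function
\begin{align}
g(z)=\frac1\Theta\int\frac{\sqrt q-v_-}{\sqrt q+v_-}\,d\sigma
\end{align}
is holomorphic in the upper half plane, with $|g|\leq1$. At $z=E\geq0$ its integrand differs from $b_-$ by at most $2(\omega-\sqrt q)/\omega\leq2E/\omega^2$. Moreover $d\sigma-d\sigma_E=(E/\omega^2)d\sigma$. By \eqref{eq:lncosh},
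\begin{align}
|\Theta\Re g(E)-\ln\cosh s_E|\leq3(\Theta-\Theta_E). \label{eq:g}
\end{align}

Let $S=\{k:s_E>1\}$ and, for integers $D\geq1$, $S_D=\{k:s_E>\Theta-D\}$. Equation \eqref{eq:g} has two consequences:
\begin{itemize}
\item If $k\leq\Theta^2$ and $k\notin S$, then $\Re g\leq1/2$, because $\Theta-\Theta_E\leq\frac14\ln(1+\Theta^4)$.
\item If $k\in S_D$, then $\Theta-\Theta_E<D$ and so $\Re g\geq1-5D/\Theta$. Since $|1-g|^2\leq2(1-\Re g)$, we get $|1-g|\leq\delta\equiv(10D/\Theta)^{1/2}$.
\end{itemize}

Take an interval $I\subset[0,\Theta^2]$ of which $S$ fills at most half. Let $\tilde I$ be its image under $k\mapsto k^2$, and let $z$ lie at height $|\tilde I|$ above the midpoint of $\tilde I$. The Poisson kernel of $z$ is comparable to $1/|\tilde I|$ on $\tilde I$. A subset filling a fraction $\lambda$ of $I$ has an image filling at least $\lambda^2$ of $\tilde I$.

The first consequence, applied to the nonnegative harmonic function $1-\Re g$, therefore gives $1-\Re g(z)\gtrsim1$. The positive harmonic function $\Re[\delta/(\delta+1-g)]$ is then $O(\delta)$ at $z$, while it is at least $1/2$ wherever $|1-g|\leq\delta$. The second consequence now gives
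\begin{align}
|S_D\cap I|\lesssim\delta^{1/2}|I|\lesssim(D/\Theta)^{1/4}|I|. \label{eq:rare}
\end{align}

Suppose first that $S$ fills at most a quarter of $[0,\Theta^2]$. Take the maximal dyadic subintervals of which it fills more than a quarter. They are disjoint, cover $S\cap[0,\Theta^2]$ up to a null set, and have total length at most $4|S|$. By maximality, $S$ fills at most half of each. Summing \eqref{eq:rare} over them, we find
\begin{align}
\int_{S\cap[0,\Theta^2]}e^{2s_E}dk\lesssim\sum_{D\geq1}Qe^{-2D}(D/\Theta)^{1/4}|S|\lesssim Q\Theta^{-1/4}|S|.
\end{align}
If $S$ fills more than a quarter, the same bound holds: then $|S|>\Theta^2/4$, while the integral is $O(Q\ln\Theta)$ by \eqref{eq:visser}.

In both cases $|S|\leq\rp/\tanh^21$. Every remaining mode has $s_E\leq1$ or $k>\Theta^2$, and hence $\cosh^2s_E\lesssim Q/\Theta^2$. Thus $\rt\lesssim Q\Theta^{-1/4}\rp$, which is the lower bound in \eqref{eq:F1}.

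\subsection{Lower bound in 3+1 dimensions}

Here $\rp=\frac12\int R_E\sqrt E\,dE$. Fix an integer $J\geq2$, on which the constants in this subsection and its appendices may depend. The Fej\'er kernel
\begin{align}
p_J(\varphi)=1+2\sum_{j=1}^J\Big(1-\frac{j}{J+1}\Big)\cos j\varphi \label{eq:fejer}
\end{align}
satisfies $0\leq p_J\leq J+1$. The inequality $p_J(\varphi+\pi)\geq0$ reads
\begin{align}
\cos\varphi\leq\gamma+\sum_{j=2}^Je_j\cos j\varphi,\qquad\gamma=\frac{J+1}{2J},\qquad|e_j|\leq1. \label{eq:half}
\end{align}
Our task is to control the terms with $j\geq2$ by $\rp$.

Set $h=\Theta^{-1/6}$, $L=\Theta^2$ and $E_0=\max(1,\rp^{2/3})$, and fix $E_*\geq E_0$. Appendix \ref{app:ref} provides a reference energy $z$, with $\Im z=\frac14\Re z$ and $E_*\leq|z|\leq e^{h\Theta}E_*$, at which
\begin{align}
|z|\int(\N-1)\frac{d\eta}{|\omega_z|}\lesssim\frac1h,\qquad
\N\leq2\sqrt{1+\frac{q}{\Re z}},\qquad
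\Re v_-\gtrsim\frac{|\omega_z|}{\N}. \label{eq:ref}
\end{align}
For $l\geq0$ let $q_l=2^l\Theta^4|z|$, and let $I_l$ be the epoch in which $q_l<q\leq q_{l+1}$. Only $O(\Theta)$ epochs are nonempty.

We will construct sets $\mathcal E_l\subset[0,E_*]$, empty when $I_l$ is, with
\begin{align}
|\mathcal E_l|\lesssim h^{-2}\rp\,q_l^{-1/2}, \label{eq:exc}
\end{align}
and with the following property. If $E\leq E_*$ lies in no $\mathcal E_l$ with $l\geq n$, then
\begin{align}
s_E\leq\frac14\ln\frac{2q_n}{1+E}+\gamma\Theta+O(h\Theta). \label{eq:key}
\end{align}
For $q_0\geq Q^2$ this is contained in \eqref{eq:visser}, so assume $q_0<Q^2$. For each $E\leq E_*$ choose, measurably, a solution $\chi$ attaining the maximum in \eqref{eq:visser}.

\subsubsection{Rapid stages of the expansion}

We use the time variable $u=\int\sqrt q\,d\eta$, and let $u_0$ be the start of $I_0$. Put $M(u)=\sigma([u-L,u+L])$. With $\N$ evaluated at the reference energy, define the bounded open set
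\begin{align}
U=\{u>u_0:\ \N-1>h^4\ \text{ or }\ M(u)>h^2\}.
\end{align}
Let $U_*$ consist of the component intervals of $U$ whose $\sigma$-measure exceeds $h$, together with the component starting at $u_0$, if there is one. There are at most $\Theta/h+1$ of them. At their endpoints, except possibly $u_0$, we have $\N-1\leq h^4$ and $M\leq h^2$.

On the remaining set $G=(u_0,\infty)\setminus U_*$ we have
\begin{align}
M(u)\leq3h. \label{eq:slow}
\end{align}
Indeed, if $u$ lies in another component of $U$, its window is covered by that component and the windows of its two endpoints.

We now show that $U_*$ produces little amplification. With $v=v_-(\eta,z)$, put $\Delta=\chi'+iv\chi$ and $\mathcal I=|\Delta|^2/\Re v$. From \eqref{eq:mode} and \eqref{eq:riccati},
\begin{align}
\Delta'=(z-E)\chi+iv\Delta,\qquad(\Re v)'=\Im z-2\Re v\,\Im v.
\end{align}
Since $\chi$ is real, $|\Delta|\geq|\chi|\Re v$. Therefore
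\begin{align}
(\ln\mathcal I)'=2\Re\frac{(z-E)\chi}{\Delta}-\frac{\Im z}{\Re v}\leq\frac{2|z-E|}{\Re v}\lesssim\frac{|z|\N}{|\omega_z|}. \label{eq:frame}
\end{align}

Where $\N-1>h^4$, the last expression integrates to $O(h^{-5})=O(h\Theta)$ by \eqref{eq:ref}. The rest of $U$ has $u$-length at most $2L\Theta/h^2$, because $\int M\,du=2L\Theta$. There $\N\leq2$ and $d\eta/|\omega_z|\leq du/q_0$, so it contributes $O(\Theta^{-1}h^{-2})=O(1)$.

If $v$ were equal to $\omega_E$, we would have $\mathcal I=|\zeta|^2$. At the endpoints other than $u_0$, $|b_-|\leq h^2$ and $\omega_z/\omega_E=1+O(\Theta^{-4})$, so $\ln(\mathcal I/|\zeta|^2)=O(h^2)$.

At $u_0$ we have $\N\lesssim\Theta^2$ and $|v|\leq4\N|\omega_z|$, which with \eqref{eq:ref} gives $\mathcal I\lesssim\N^3|\zeta|^2$ for all real data $(\chi,\chi')$. Both quadratic forms have determinant one, so $\ln(\mathcal I/|\zeta|^2)=O(\ln\Theta)$ there. Adding the endpoint errors to the integral of \eqref{eq:frame} and using \eqref{eq:prufer}, we obtain
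\begin{align}
\int_{U_*}\cos\varphi\,d\sigma_E\leq O(h\Theta). \label{eq:rapid}
\end{align}

\subsubsection{Slow stages of the expansion}

On $G$, the higher harmonics of the expansion rate can be read off from the created pairs. For real energies let $X=b_-^*-b_+$. By \eqref{eq:riccati},
\begin{align}
X'=-[2i\omega+\sigma_E'(b_-^*+b_+)]X,\qquad
(1-b_-b_+)'=-\sigma_E'(b_-+b_+)(1-b_-b_+).
\end{align}
Thus $|X|/|1-b_-b_+|$ is constant, and equals its late time value $\sqrt{R_E}$. It follows that
\begin{align}
X=\sqrt{R_E}\;a(\eta,E)\,e^{-i\Phi_E},\qquad|a|\leq2,\qquad|\partial_\eta a|\leq4\sigma'. \label{eq:X}
\end{align}

Choose a smooth real function $w$, supported in $(3/2,J+1)$ and equal to one on $[2,J]$. Define
\begin{align}
Z(u)=\frac1\pi\int w(x)\,x^2X\big(u,\,q(u)(x^2-1)\big)\,dx,\qquad K(t)=\frac1\pi\int w(x)e^{2ixt}dx .
\end{align}
The kernel $K$ decreases rapidly, and $\int K(t)e^{-2ijt}dt=1$ for $2\leq j\leq J$. Appendix \ref{app:local} shows that \eqref{eq:slow} implies
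\begin{align}
\int_G\bigg|Z(u)-\int_{|u'-u|<L}K(u'-u)\,d\sigma(u')\bigg|\,du\lesssim h\Theta. \label{eq:local}
\end{align}

Let $G_n=G\cap\{q>q_n\}$. For $u\in G$ and $|t|<L$, Eqs.~\eqref{eq:prufer} and \eqref{eq:slow} give $\varphi(u+t)=\varphi(u)+2t+O(h)$, since $LE/q_0\leq\Theta^{-2}$. By \eqref{eq:local} and Fubini's theorem, for $2\leq j\leq J$,
\begin{align}
\int_{G_n}Ze^{ij\varphi}du=\int d\sigma(u')\,e^{ij\varphi(u')}\int_{-L}^L\mathbf 1_{G_n}(u'-t)K(t)e^{-2ijt}dt+O(h\Theta).
\end{align}
The inner integral is bounded. It equals $\mathbf 1_{G_n}(u')+O(1/L)$ unless $u'$ is within $L$ of the boundary of $G_n$. That boundary consists of $O(\Theta/h)$ points with $M\leq h^2$ and at most one further point, where $M\leq3h$. The exceptional $u'$ therefore have $\sigma$-measure $O(h\Theta)$, and
\begin{align}
\int_{G_n}e^{ij\varphi}d\sigma=\int_{G_n}Ze^{ij\varphi}du+O(h\Theta). \label{eq:harm}
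\end{align}

We estimate the right hand side by using Appendix \ref{app:orth} twice. First, change variables from $x$ to $E'=q(x^2-1)$, so that $Z=(2\pi q)^{-1}\int w(x)\,xX\,dE'$. On $I_l$ the energies involved satisfy $q_l\leq E'\lesssim q_l$. The factor $q_lw(x)x/q$ is bounded and has $\eta$-derivative $O(\sigma')$. Hence \eqref{eq:X} gives
\begin{align}
\int_{I_l}|Z|^2d\eta\lesssim q_l^{-3/2}\int_{q_l}^\infty R_{E'}\,dE'\lesssim q_l^{-2}\rp .
\end{align}
Second, $e^{ij(\varphi-\Phi_E)}$ has $\eta$-derivative $O(\sigma')$ by \eqref{eq:prufer}. Hence
\begin{align}
\int_0^{E_*}\bigg|\int_{G\cap I_l}Ze^{ij\varphi}du\bigg|^2dE\lesssim q_l^{1/2}\int_{I_l}q|Z|^2d\eta\lesssim q_l^{-1/2}\rp . \label{eq:L2}
\end{align}

Let $\mathcal E_l$ be the set on which the inner integral in \eqref{eq:L2} exceeds $h$ in modulus for some $2\leq j\leq J$. Chebyshev's inequality gives \eqref{eq:exc}.

If $E$ avoids all $\mathcal E_l$ with $l\geq n$, then \eqref{eq:harm} is $O(h\Theta)$. On $G$ we have $d\sigma_E=(1+O(\Theta^{-4}))d\sigma$, so \eqref{eq:half} yields
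\begin{align}
\int_{G_n}\cos\varphi\,d\sigma_E\leq\gamma\Theta+O(h\Theta).
\end{align}
All times outside $U_*\cup G_n$ have $q\leq q_n$, and contribute at most $\frac14\ln[(E+q_n)/(E+1)]$. Together with \eqref{eq:rapid}, this proves \eqref{eq:key}.

\subsubsection{The sum over modes}

Modes with $E>Q^2$ have $s_E\leq\frac14\ln2$ and contribute $O(\rp)$ to $\rt$. Cover the others by $[0,E_0]$ and $O(\Theta)$ intervals $(2^{i-1}E_0,2^iE_0]$. In each interval use \eqref{eq:key}, with $E_*$ its upper end and $n$ as small as possible. This gives
\begin{align}
e^{2s_E}\leq Q^{\gamma+o(1)}\sqrt{\frac{q_n}{1+E}},
\end{align}
where $o(1)\to0$ as $Q\to\infty$, uniformly in the history.

If $n\geq1$, then $E\in\mathcal E_{n-1}$. By \eqref{eq:exc}, these modes contribute at most
\begin{align}
Q^{\gamma+o(1)}\sqrt{q_n}\,|\mathcal E_{n-1}|\leq Q^{\gamma+o(1)}\rp
\end{align}
for each of the $O(\Theta^2)$ choices of interval and $n$.

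If $n=0$, then $q_0=Q^{o(1)}E_*$. When $E_*\leq2(1+E)$, it follows that $\sinh^2s_E\leq R_Ee^{2s_E}\leq Q^{\gamma+o(1)}R_E$. The only other possibility is $E\leq E_*=\rp^{2/3}$, and those modes contribute at most $Q^{\gamma+o(1)}E_*^{3/2}=Q^{\gamma+o(1)}\rp$.

Altogether $\rt\leq Q^{\gamma+o(1)}\rp$. Since $\gamma\to1/2$ as $J\to\infty$, the lower bound in \eqref{eq:F3} follows.

\section{\label{sec:cases}Case studies}

We consider two families of metrics. The first proves the upper bounds in \eqref{eq:F1}--\eqref{eq:F3}. The second is the example of Ref.~\cite{HVL}.

\subsection{Resonant expansions}

We use narrow parametric resonance, familiar from reheating \cite{STB}, with a modulation that follows the frequency of a chosen mode $E_r\in\{0,1\}$. Write $\varpi=\sqrt{E_r+q}$ and $\Phi_r=\Phi_{E_r}$. Starting from $q=1$ at $\eta=0$, solve
\begin{align}
\varpi'=2\kappa\,p_J(\Phi_r),\qquad\Phi_r'=2\varpi,
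\end{align}
where $J\geq1$ and $\kappa>0$. Then $dq/d\Phi_r=2\kappa p_J\geq0$, so $q$ reaches $Q^2$ in a finite time. We hold it constant afterwards.

We let $\kappa\to0$ at fixed $Q$ and $J$. The $O(\kappa)$ errors below may depend on the fixed parameters, but the constants in $\lesssim$ do not.

\subsubsection{The resonance band}

Define the Born amplitude $\beta^{(1)}_E(\eta)=\int_0^\eta e^{i\Phi_E}d\sigma_E$ and the variable $\tau=\int_0^\eta d\sigma_{E_r}$, for which $d\tau=\kappa p_J\,d\Phi_r/(2\varpi^2)$. Put $E=E_r+\kappa x$, with $x$ fixed and $E\geq0$.

A periodic function of $\Phi_r$ with mean zero, multiplied by a function of bounded variation, has a bounded integral over $\Phi_r$. Applied to $p_J-1$, this gives $\kappa\int_0^\eta d\eta'/\varpi=\tau+O(\kappa)$, so $\Phi_E-\Phi_r=x\tau+O(\kappa)$ during the expansion. Applied to $(e^{i\Phi_r}-c_J)p_J$, where $c_J=J/(J+1)$, it gives
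\begin{align}
\beta^{(1)}_E=c_J\int_0^\tau e^{ix\tau'}d\tau'+O(\kappa).
\end{align}

The amplitude $\tilde\zeta=\zeta e^{i\Phi_E/2}$ obeys $d\tilde\zeta=\tilde\zeta^*d\beta^{(1)}_E$ exactly. Integration by parts and Gronwall's inequality show that it converges to the solution of $d\tilde\zeta/d\tau=c_Je^{ix\tau}\tilde\zeta^*$. Removing a factor $e^{ix\tau/2}$ makes the coefficients constant, and we find
\begin{align}
\sinh^2s_E\to n(x)=c_J^2\,\frac{\sinh^2(\lambda\Theta_{E_r})}{\lambda^2},\qquad\lambda^2=c_J^2-\frac{x^2}{4}.
\end{align}
We have $n(x)\lesssim x^{-2}$ for $|x|\geq4$. For $|x|\leq\Theta^{-1/2}$ we have $\lambda\geq c_J-1/(2\Theta)$, and so $n(x)\gtrsim Q^{c_J}$.

Take $E_r=0$ for $d=1,2$ and $E_r=1$ for $d=3$. For small $\kappa$, Fatou's lemma gives
\begin{align}
\rt\gtrsim\kappa^{1/2}\Theta^{-1/4}Q^{c_J}\quad(d=1),\qquad
\rt\gtrsim\kappa\,\Theta^{-1/2}Q^{c_J}\quad(d=2,3). \label{eq:band}
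\end{align}
By dominated convergence, any fixed band $|x|\leq x_0$ contributes $\lesssim\kappa^{1/2}$ to $\rp$ for $d=1$, and $\lesssim\kappa$ for $d=3$. This holds for sufficiently small $\kappa$, with constants independent of $x_0$.

\subsubsection{Modes outside the band}

Write $e^{i\varphi}d\sigma_E=e^{i(\varphi-\Phi_E)}d\beta_E^{(1)}$ in \eqref{eq:visser} and integrate by parts. By \eqref{eq:prufer},
\begin{align}
\sqrt{R_E}\leq s_E\leq|\beta^{(1)}_E(\infty)|+2\int|\beta^{(1)}_E|\,d\sigma. \label{eq:born}
\end{align}

For $d=1,2$ take $J=\lceil\Theta\rceil$, so that $Q^{c_J}\asymp Q$. Here $q'=4\kappa p_J\sqrt q$. On an interval where $\bar q\leq q\leq2\bar q$, we therefore have $\int q'^2d\eta\lesssim\kappa J\bar q^{3/2}$.

Apply Appendix \ref{app:orth} with $a=\Omega^2/(E+q)$ and $\Omega^2=2^i\bar q$, and sum over $i\geq0$. The contribution of the interval to $\beta^{(1)}_E$ has squared $L^2(dE)$ norm $\lesssim\sum_i\Omega^{-3}\int q'^2d\eta\lesssim\kappa J$. Every $\beta_E^{(1)}(\eta)$ is a sum of $O(\Theta)$ such contributions. Thus \eqref{eq:born} and Minkowski's inequality give
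\begin{align}
\int_0^\infty R_E\,dE\lesssim\Theta^4J\kappa\lesssim\Theta^5\kappa. \label{eq:tail}
\end{align}
With \eqref{eq:band}, this proves the upper bound in \eqref{eq:F2}.

For $d=1$, Eq.~\eqref{eq:tail} shows that the modes with $E>\kappa x_0$ contribute $\lesssim\Theta^5(\kappa/x_0)^{1/2}$. Taking $x_0=\Theta^{10}$ gives $\rp\lesssim\kappa^{1/2}$, which completes the proof of \eqref{eq:F1}.

For $d=3$ take $J=1$. Then $p_1=1+\cos\Phi_r$ has no higher harmonics, and $c_1=1/2$. The Born amplitude is a combination of the integrals $\kappa\int\varpi\omega^{-2}e^{i(\Phi_E+j\Phi_r)}d\eta$ with $j=0,\pm1$. Integration by parts produces the factor $\varpi/[2\omega^2(\omega+j\varpi)]$. Because $\omega^2-\varpi^2=E-1$, this factor and its $q$-derivative are at most $C_Q/|E-1|$ in modulus, where $C_Q$ denotes constants depending only on $Q$.

By \eqref{eq:born}, $s_E\leq C_Q\kappa/|E-1|$. For small $\kappa$, the modes with $|x|>x_0$ thus contribute at most $C_Q\kappa/x_0$ to $\rp$. Choosing $x_0$ large gives $\rp\lesssim\kappa$, and \eqref{eq:band} completes the proof of \eqref{eq:F3}.

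\subsection{Sudden limit of $C=A+B\tanh r\eta$}

Here $Q^2=(A+B)/(A-B)$. As $r\to\infty$ the bound \eqref{eq:visser} is saturated \cite{BD}, and the densities converge by dominated convergence. Put $\Sigma=1+Q^2$ and $y=\sqrt{(k^2+1)(k^2+Q^2)}$. In the limit,
\begin{align}
|\beta_k|^2=\frac{2k^2+\Sigma-2y}{4y},\qquad R_E=\frac{(2k^2+\Sigma-2y)^2}{(Q^2-1)^2}.
\end{align}

For $d=1$ we evaluate the integrals through the finite parts $T_n$ of $\int_0^\infty k^{2n}dk/y$, discarding positive powers of the cutoff. Let $\mathbf K$ and $\mathbf E$ be the complete elliptic integrals with parameter $\mu=1-Q^{-2}=2B/(A+B)$. The substitution $k=\tan\theta$ gives $T_0=\mathbf K/Q$ and, after subtracting the derivative of $k\sqrt{(k^2+Q^2)/(k^2+1)}$, $T_1=-Q\mathbf E$. Differentiating $ky$ and $k^3y$ gives
\begin{align}
3T_2+2\Sigma T_1+Q^2T_0=0,\qquad5T_3+4\Sigma T_2+3Q^2T_1=0.
\end{align}
Consequently
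\begin{align}
\rt=\frac{2T_1+\Sigma T_0}{4},\qquad
\rp=-\frac{4\,[(\Sigma^2+12Q^2)T_1+8\Sigma Q^2T_0]}{15(Q^2-1)^2},
\end{align}
and
\begin{align}
\lim_{r\to\infty}\frac{\rp}{\rt}=\frac{16}{15}\,
\frac{(\mu^2-16\mu+16)\mathbf E-8(1-\mu)(2-\mu)\mathbf K}{\mu^2\,[(2-\mu)\mathbf K-2\mathbf E]}. \label{eq:sudden}
\end{align}

To find the dependence on $B$, use $t=\sqrt{R_E}$ as the variable. It runs over $(0,t_0)$, with $t_0=(Q-1)/(Q+1)$, and
\begin{align}
4k^2=(Q^2-1)(t+t^{-1}-t_0-t_0^{-1}).
\end{align}
After an integration by parts, the fraction is the mean of the decreasing function $(1-t^2)^2$ with weight $t(1-t^2)^{-2}k$. Raising $Q$ multiplies this weight by an increasing function of $t$ and extends its support to the right. Hence \eqref{eq:sudden} is positive and strictly decreasing in $B$, as the numerical results of Ref.~\cite{HVL} suggested. For large $Q$ it is asymptotic to $16/(15\ln Q)$.

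\section{\label{sec:disc}Discussion}

A sudden expansion creates the most particles in every mode, yet it is far from minimizing the pair fraction. In 1+1 dimensions it leaves a fraction of order $1/\ln Q$ in the pair channel, whereas a slow resonant expansion leaves only $(\ln Q)^{1/4}/Q$. In 3+1 dimensions the same reduction is impossible, and a purely sinusoidal modulation already gives the optimal exponent.

The result also compares the two formalisms without reference to channels. The in-out vacuum decay exponent per unit volume is proportional to $\rho_{\text{vac}}=\int\ln|\alpha_k|^2k^{d-1}dk$. Since $R_E\leq\ln\cosh^2s_E\lesssim(1+\Theta)R_E$, the supremum of $\rt/\rho_{\text{vac}}$ over all expansions is $Q^{1+o(1)}$ for $d=1,2$ and $Q^{1/2+o(1)}$ for $d=3$.

We have not determined the power of the logarithm in \eqref{eq:F2}, or the subleading factor in \eqref{eq:F3}. The field is free and conformally coupled, and the metric is prescribed, with no energy condition imposed. Self-interaction and backreaction may detune the narrow resonances, and their effect on the exponents is open.

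\appendix

\section{\label{app:orth}Almost orthogonality of the modes}

Suppose that $\bar q\leq q\leq2\bar q$ on an interval $I$, and let $\Omega^2\geq\bar q$. Let $|a(\eta,E)|\lesssim1$ and $|\partial_\eta a|\lesssim\sigma'$. We show that, for a fixed integer $j\neq0$,
\begin{align}
\int_{\Omega^2\leq E+\bar q\leq2\Omega^2}\bigg|\int_If(\eta)\,a\,e^{ij\Phi_E}d\eta\bigg|^2dE\lesssim\Omega\int_I|f|^2d\eta. \label{eq:orth}
\end{align}
The adjoint map, from functions of $E$ to functions of $\eta$, then obeys the same bound.

First let $a=1$. We may move the base point of $\Phi_E$ into $I$. Insert a smooth cutoff supported in $\Omega^2/2\leq E+\bar q\leq3\Omega^2$ and expand the square. As a function of $E/\Omega^2$, the phase $\Phi_E(\eta)-\Phi_E(\eta')$ has a first derivative comparable in size to $\Omega|\eta-\eta'|$. Its next two derivatives are $O(\Omega|\eta-\eta'|)$. Two integrations by parts bound the energy integral by a constant times $\Omega^2(1+\Omega|\eta-\eta'|)^{-2}$, and Schur's test gives \eqref{eq:orth}.

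In general, write $a$ as its value at the left end of $I$ plus the integral of $\partial_\eta a$. The inner integral in \eqref{eq:orth} is then at most a constant times
\begin{align}
\bigg|\int_Ife^{ij\Phi_E}d\eta\bigg|+\int_I\bigg|\int_{I\cap(\eta',\infty)}fe^{ij\Phi_E}d\eta\bigg|\,d\sigma(\eta').
\end{align}
Since $\sigma(I)\leq\frac14\ln2$, Minkowski's inequality reduces the claim to the case $a=1$.

\section{\label{app:ref}Choice of the reference energy}

Let $z=Y+iy$ with $Y>0$ and $0\leq y\leq Y/4$, and put $W=\sqrt{1+q/Y}$. Then
\begin{align}
2|\sigma_z'|\leq\frac{W'}{W},\qquad4|\Im\sigma_z'|\leq\frac{W'}{2W^3}.
\end{align}
While $|b_-|<1$, Eq.~\eqref{eq:N} therefore gives $(W/\N)'\geq-W'/(2W^2)$. Initially $W/\N\geq1$, and $\int W'W^{-2}d\eta\leq1$. Hence $|b_-|<1$ and $\N\leq2W$ at all times. This is the second estimate in \eqref{eq:ref}.

Next, $v_-=\omega(1-b_-)/(1+b_-)$ gives
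\begin{align}
\Re v_-=\frac{\N^{-1}\Re\omega+2\Im\omega\,\Im b_-}{|1+b_-|^2}\geq\frac{\Re\omega}{8\N},
\end{align}
because $2\N\Im\omega/\Re\omega=\N y/(\Re\omega)^2\leq2y/(YW)\leq1/2$. This is the third estimate.

Finally, let $\Lambda(z)=\int b_-\,d\sigma_z$. In the sector under consideration, $|\Lambda|\leq\Theta$. The last term of \eqref{eq:N} is at most $W'/W^2$, so integration gives
\begin{align}
4\int(\N-1)\Im\omega\,d\eta\leq2\Re\Lambda(z)+1. \label{eq:kotani}
\end{align}
On the real axis, \eqref{eq:lncosh} and $E_*\geq\rp^{2/3}$ imply
\begin{align}
\int_{E_*}^\infty\Re\Lambda(E)\frac{dE}{E}\lesssim\Theta\int_{E_*}^\infty R_E\frac{dE}{E}\leq2\Theta\rp E_*^{-3/2}\leq2\Theta .
\end{align}

Apply Cauchy's theorem to $\Lambda(z)\,dz/z$ on the part of the sector with $E_*\leq|z|\leq e^{h\Theta}E_*$. The two arcs contribute $O(\Theta)$. Thus the integral of $\Re\Lambda$ with respect to $\ln|z|$ along the ray $y=Y/4$ is $O(\Theta)$. That segment has logarithmic length $h\Theta$, so it contains a point where $\Re\Lambda\lesssim1/h$. On the ray, $\Im\omega=y/(2\Re\omega)\gtrsim|z|/|\omega|$, and \eqref{eq:kotani} gives the first estimate in \eqref{eq:ref}.

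\section{\label{app:local}Details of the local reconstruction}

We prove \eqref{eq:local}. Let $u\in G$, and take $x$ complex with $3/2\leq\Re x\leq J+1$ and $0<y=\Im x\leq1$. The energy $\xi=q(u)(x^2-1)$ lies in the first quadrant. Thus $|d\sigma_\xi|\leq d\sigma$. The angle between $\omega_\xi$ and $v_\pm$ is below $3\pi/4$, so $|b_\pm|\leq\tan(3\pi/8)<3$ at this energy.

With $\nu=\sqrt{1+\xi/q}$, the integral form of \eqref{eq:riccati} is
\begin{align}
b_\pm(u)=\mp\int_{\pm(u'-u)>0}\exp\bigg(\pm2i\int_u^{u'}\nu\,du''\bigg)\big(1-b_\pm(u')^2\big)\,d\sigma_\xi(u'). \label{eq:volterra}
\end{align}
Put $\lambda=q(u)/q(u'')$. Then $\Im\nu^2\geq3\lambda y$ and $|\nu|\lesssim\sqrt{1+\lambda}$, so
\begin{align}
\Im\nu\gtrsim y\min(1,\lambda). \label{eq:decay}
\end{align}
We compare \eqref{eq:volterra} with its linearization by estimating
\begin{align}
D_\pm(u,x)=x^2b_\pm(u)\pm\int_{0<\pm(u'-u)<L}e^{2ix|u'-u|}d\sigma(u').
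\end{align}
Below, $t=|u'-u|$ and $c$ denotes positive constants.

Inside the window $t<L$, Eq.~\eqref{eq:slow} gives $\lambda=1+O(h)$. Hence $\nu=x+O(h)$ and $x^2d\sigma_\xi=(1+O(h))d\sigma$. Integrating \eqref{eq:riccati} from the edge $u\pm L$ gives $|b_\pm(u')|\lesssim h+e^{-cy(L-t)}$. The window therefore contributes to $|D_\pm|$ at most a constant times
\begin{align}
\int_{t<L}\big[h(1+t)e^{-cyt}+e^{-cyL}\big]d\sigma(u').
\end{align}
The integral of this over $u$ is $\lesssim\Theta(h+1/L)/y^2$.

Outside the window we use \eqref{eq:decay}. For $D_-$ we have $\lambda\geq1$, so the exponential is at most $e^{-cyt}$. Integration over $u$ and $u'$ gives $O(\Theta/(Ly^2))$.

For $D_+$, fix $u'$ and an epoch $I_l$, and put $\ell(u)=\int_u^{u'}q_l\,du''/q$. For $u\in G\cap I_l$ with $u<u'-L$, the exponential is at most $e^{-cy\ell(u)}$. Moreover $\ell\geq L/3$ and $|d\ell/du|\geq1/2$. The integral over such $u$ is thus $O(1/(Ly^2))$. Summing over epochs and integrating over $u'$ gives $O(\Theta^2/(Ly^2))$. Since $L=\Theta^2$, we conclude that
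\begin{align}
\int_G|D_\pm(u,x)|\,du\lesssim h\Theta/y^2. \label{eq:D}
\end{align}

To return to real $x$ we use an almost analytic extension \cite{HS}. Multiply $w+iyw'-y^2w''/2$, with $w$ evaluated at $\Re x$, by a smooth cutoff in $y$ that equals one near $0$ and vanishes for $y\geq1$. The resulting function $\tilde w$ satisfies $|\bar\partial\tilde w|\lesssim y^2$. Since $D_\pm$ is holomorphic in $x$ and continuous up to the real axis, Green's formula and \eqref{eq:D} give
\begin{align}
\int_G\bigg|\int w(x)D_\pm(u,x)\,dx\bigg|\,du\lesssim h\Theta .
\end{align}
For real $x$ we have the identity
\begin{align}
x^2X=D_-^*-D_++\int_{|u'-u|<L}e^{2ix(u'-u)}d\sigma(u').
\end{align}
Integrating it against $w/\pi$ proves \eqref{eq:local}.

\end{document}
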